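# Exact Critical Surface of the Ginzburg–Landau Lattice with Colored Noise at Large Mesh Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-dimensional time-dependent Ginzburg–Landau model with additive colored noise in the limit of large mesh size, for arbitrary correlation time $\tau$ and correlation length $\lambda$. We prove that the field converges to a reversible kinetic Ising model, whose coupling $J(\tau,\lambda)$ is fixed by one optimal escape path. This gives the steady state, the order parameter and the critical noise intensity $\varepsilon_c=J/\ln(1+\sqrt2)$ exactly, and establishes in this limit the transitions controlled by $\tau$ and by $\lambda$.

## I. INTRODUCTION

### A. General aspects

A bistable field driven by thermal noise relaxes to a Boltzmann distribution. If the noise has memory or spatial structure, detailed balance is lost. The free energy then determines neither the steady state nor the position of the ordering transition.

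García-Ojalvo and Sancho [1] found by simulation that raising either $\tau$ or $\lambda$ can order the two-dimensional Ginzburg–Landau model. They also proposed a steady density to first order in $\tau$ and $\lambda^2$. Later work estimated the shift of the critical point by a one-loop expansion near four dimensions [2] and by the unified colored-noise approximation [3]. It also gave evidence of Ising exponents [2,4] and carried the small-$\tau$ expansion of steady states to higher orders [5]. These results are perturbative, approximate or numerical. We know of no exact critical line for this model at nonzero $\tau$ or $\lambda$.

Two other lines of work are close to ours. The equations for optimal escape under colored noise are classical [6,7] and still studied [8]. The linear change of the activation energy under a weak force is known as the logarithmic susceptibility [9]. Secondly, weakly coupled bistable units are known to behave like Ising spins. Berglund, Fernandez and Gentz [10] studied this for the reversible white-noise chain. Dykman and coworkers [11,12] used the logarithmic susceptibility to map nonequilibrium oscillators onto a kinetic Ising model, and we take this idea from them. Their argument is not a convergence proof. It also assumes independent white noises, so that the neighbors of a switching unit stay at rest.

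Here we prove such a mapping for the noise of Ref. [1], at all values of $\tau$ and $\lambda$. For $\lambda>0$ the fluctuation that flips a site also displaces its neighbors by a finite amount, and this changes the coupling. The limit turns out to be reversible nevertheless.

### B. The Ginzburg–Landau lattice with colored noise

Consider the model of Ref. [1] on $\mathbb Z^2$, or on an $L\times L$ torus with $L\ge3$, with mesh size $\Delta x$. Put $\kappa=\Delta x^{-2}$, and let $\Delta$ be the Laplacian of unit mesh. The equations are

$$\dot\psi_i=f(\psi_i)+\frac\kappa2(\Delta\psi)_i+\xi_i,\qquad f(x)=\tfrac12(x-x^3),\tag{1.1}$$

$$\tau\dot\xi=-A\xi+\mu,\qquad A=1-\lambda^2\Delta,\qquad \langle\mu_i(t)\mu_j(t')\rangle=2D\,\delta_{ij}\delta(t-t').\tag{1.2}$$

The noise is stationary and Gaussian, and $\lambda$ is measured in mesh units. Discretizing a white noise of intensity $\varepsilon$ gives $D=\varepsilon\kappa$. Ref. [1] treats $\Delta x$ as a free parameter and simulates $\Delta x=1$. We let $\Delta x\to\infty$ at fixed $\varepsilon,\tau,\lambda$.

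On $\mathbb Z^2$ we consider solutions of at most polynomial growth, for which existence, uniqueness and the comparison principle are standard. A *steady state* is the law of $\psi(t)$ in a stationary solution $(\psi,\xi)$.

The covariance of the noise is $DC_{i-j}(t-t')$, with Fourier transform

$$\hat C_j(\omega)=2\left[(A^2+\tau^2\omega^2)^{-1}\right]_{0j}.$$

We use three of its properties. First, $C_j\ge0$. Second, $|\hat C_j|<\hat C_0$ for $j\neq0$. Third, for $\tau>0$ the function $C_0$ is a positive mixture of exponentials $e^{-r|t|}$ with $1\le r\tau\le1+8\lambda^2$.

Section II states the results and Sec. III proves the convergence. Section IV discusses their scope. The deterministic parts of the argument are in three appendices.

## II. THE STEADY STATE AND THE CRITICAL SURFACE

A force $k(t)$ on one site has action $I_0(k)=\frac1{4\pi}\int|\hat k|^2\hat C_0^{-1}d\omega$. Call $k$ *escaping* if $\dot x=f(x)-k$ has a solution with $x(t_1)=1$ and $x(t_2)=0$ for some $-\infty\le t_1<t_2\le\infty$. Let $S$ be the infimum of $I_0$ over escaping forces.

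**Lemma 1.** *The infimum is attained, and the minimizer is unique up to translation. It satisfies*

$$\dot x=f(x)-k,\qquad k=C_0*p,\qquad \dot p=-f'(x)\,p,\tag{2.1}$$

*where $p>0$, and $x$ decreases from $1$ at $t=-\infty$ to $0$ at $t=\infty$.*

The proof is in Appendix A. We fix the translation by $x(0)=\frac12$ and write $P=\int p\,dt$. Note that $\int pk\,dt=2S$.

The optimal fluctuation exerts the force $k_j=C_j*p\ge0$ on the site at displacement $j$. For $j\ne0$ we have $I_0(k_j)<S$, because $|\hat C_j|<\hat C_0$. Hence the solutions of

$$\dot u=f(u)-k_j,\qquad u(-\infty)=\pm1,\tag{2.2}$$

return to the wells from which they started. Let $u_\pm$ be these solutions when $j$ is a nearest neighbor, and define

$$J(\tau,\lambda)=\frac12\int p\,(u_+-u_-)\,dt,\qquad K=\frac{J}{2\varepsilon}.\tag{2.3}$$

**Theorem 1.** *Fix $\varepsilon>0$, $\tau\ge0$ and $\lambda\ge0$. There is a time scale $t_\kappa=\exp[(S+o(1))/D]$ such that the following hold as $\Delta x\to\infty$.*

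*(a) On the torus or on $\mathbb Z^2$, let $\psi(0)$ be a configuration of values $\pm1$. The finite-dimensional distributions of $\psi(t\,t_\kappa)$ converge to those of the kinetic Ising model with that initial condition and flip rates $\exp(-K\sigma_i\sum_{j\sim i}\sigma_j)$.*

*(b) On the torus, every steady state converges to*

$$P_{st}(\sigma)\propto\exp\Big(K\sum_{\langle ij\rangle}\sigma_i\sigma_j\Big).\tag{2.4}$$

*(c) On $\mathbb Z^2$, every limit point of steady states lies stochastically between the minus and plus Ising states at coupling $K$. In particular, the steady states converge to the Ising state whenever it is unique.*

The Ising dynamics started from all plus converges to the plus state [13], whose magnetization is known [14]. So if the infinite system starts from $\psi\equiv1$,

$$m:=\lim_{t\to\infty}\lim_{\Delta x\to\infty}\langle\psi_0(t\,t_\kappa)\rangle=\begin{cases}\left[1-\sinh^{-4}(J/\varepsilon)\right]^{1/8},&\varepsilon<\varepsilon_c,\\[2pt]0,&\varepsilon\ge\varepsilon_c,\end{cases}\tag{2.5}$$

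where the critical surface is

$$\boxed{\;\varepsilon_c(\tau,\lambda)=\frac{J(\tau,\lambda)}{\ln(1+\sqrt2)}\;}\tag{2.6}$$

Its shape is described by the next result, proved in Appendix C. Let $V=[A^{-1}(A+\tau)^{-1}]_{00}$, so that $DV$ is the variance of an uncoupled site linearized about a well.

**Theorem 2.** *On $\mathbb Z^2$ the coupling has the following properties.*

*(a) It is continuous in $(\tau,\lambda)$, and it is the limit as $L\to\infty$ of the coupling on the torus. There are absolute constants $c_1,c_2>0$ such that, for all $\tau$ and $\lambda$,*

$$c_1/V\le J\le c_2/V.\tag{2.7}$$

*(b) For $\tau=0$, let $Q=(A^{-2})_{00}$ and $\rho=(A^{-2})_{0j}/Q$ with $j\sim0$. Then*

$$J=\frac1{2Q}\int_0^1(u_+-u_-)\,dx,\qquad \frac{du_\pm}{dx}=2\rho-\frac{f(u_\pm)}{f(x)},\qquad u_\pm(1)=\pm1.$$

*In particular $J=1+8\lambda^2+O(\lambda^4)$.*

*(c) For $\lambda=0$, $J$ is strictly increasing in $\tau$, and $0<dJ/d\tau<\infty$ for almost every $\tau$. Moreover*

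$$J=1+\frac{\tau^2}5+o(\tau^2)\quad(\tau\to0),\qquad J\sim\frac{\tau}{3\sqrt3}\quad(\tau\to\infty).$$

Both transitions of Ref. [1] now follow for the order parameter (2.5).

- Let $\lambda=0$ and $\varepsilon>1/\ln(1+\sqrt2)$. There is a unique $\tau_c>0$ such that $m>0$ exactly when $\tau>\tau_c$.
- Let $\tau\geq0$ and $\varepsilon>\varepsilon_c(\tau,0)$. Then $m=0$ for small $\lambda$. Since $V\to0$ as $\lambda\to\infty$, we have $m>0$ for all large $\lambda$.

The order-parameter exponent is $1/8$ along any line on which $J/\varepsilon$ crosses its critical value with finite nonzero slope. This includes every crossing in $\varepsilon$, and the crossing in $\tau$ for almost every $\tau_c$.

## III. A PATHWISE APPROACH

We construct the update clocks of the Ising dynamics from the noise itself, and then show that the field obeys them. Throughout, $\Lambda$ is a fixed finite set of sites and $D$ is small. Put $M=D^{-1}$ and $W=D^{-2}$. A *window* is a time interval of length at most $D^{-4}$.

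### A. Stability and compactness

Let $\Gamma k(t)=\int_0^\infty e^{-u}k(t-u)\,du$ and $Z=\Gamma\xi$. If $\dot y=f(y)+k$, then $v=y-\Gamma k$ satisfies $\dot v=f(v+\Gamma k)+\Gamma k$. Thus the force acts only through the continuous function $\Gamma k$. Two elementary facts follow.

**(S1)** Let $y$ be driven by an $L^2$ force plus a constant, and let it come from a stable equilibrium at $t=-\infty$. Perturb the force by $e$ with $|\Gamma e|\le\delta$, and start within $\delta$ of $y$ at any time. As $\delta\to0$, the perturbed solution stays uniformly close to $y$ up to any fixed time $T$. One may take $T=\infty$ if $y$ also ends at a stable equilibrium. An initial error up to $1/4$, made early enough, is forgotten after a transient.

Indeed, the flow near $y$ contracts outside a bounded time interval, and Gronwall's inequality applies inside it.

**(S2)** Suppose $|\Gamma k|\le\delta$ on an interval, with $\delta$ small. A solution that starts at distance at least $C\delta$ from $0$ keeps its sign. After a time depending only on $\delta$, it stays within $C\delta$ of the corresponding well. If it starts within $a\le1/4$ of a well, it stays within $a+C\delta$.

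This follows from the sign of $\dot v$. The next lemma is proved in Appendix A.

**Lemma 2.** *Let $\dot y_n=f(y_n)-k_n+e_n$, where $\sup|\Gamma e_n|\to0$ and $\limsup I_0(k_n)\le S$. Suppose that $y_n$ goes from a value at least $1-o(1)$ to a value at most $o(1)$. After translation by suitable times at which $y_n=\frac12$, a subsequence of $k_n$ converges, in the norm $I_0^{1/2}$, to an escaping force of action $S$.*

### B. Good windows

The action of a noise field $h$ is $I(h)=\frac14\sum_j\int(Ah+\tau\dot h)_j^2\,dt$. It satisfies $I(h)\ge I_0(h_i)$ for each $i$.

Borell's inequality [15] states that if a set of noise paths has probability at least $\frac12$, then its sum with $\{I\le a\}$ has probability at least $1-e^{-a/D}$. The supremum of $|Z_j|$ over a unit interval has tail at most $Ce^{-cz^2/D}$. Hence $|Z_j|\le D^{1/3}$ on $\Lambda$ throughout a window with probability tending to one.

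Call a window *$\gamma$-good* if there is $h$ with $I(h)\le S+\gamma$ and $|\Gamma(\xi_j-h_j)|\le D^{1/3}$ there, for all $j\in\Lambda$. Then

$$\mathbb P(\text{the window is not }\gamma\text{-good})\le e^{-(S+\gamma)/D}.\tag{3.1}$$

For $i\in\Lambda$ and $s=\pm1$, say that the noise is *$\delta$-close to $(i,s,t_0)$* on a window if $|\Gamma(s\xi_j+k_{j-i}(\cdot-t_0))|\le\delta$ there, for all $j\in\Lambda$. We shall compare solutions of

$$\dot Y=f(Y)+s\xi_i+b(t).\tag{3.2}$$

**Lemma 3.** *For each $\delta>0$ there is $\gamma>0$ with the following property for small $D$. Suppose that in a $\gamma$-good window a solution of (3.2) with $|b|\le\gamma$ goes from $Y(t_1)\ge1-\gamma$ to $Y(t_2)\le\gamma$, with $t_1<t_2$. Then the noise is $\delta$-close to $(i,s,t_0)$ on the whole window, for some $t_0\in[t_1,t_2]$.*

*Proof.* Otherwise take counterexamples with $\gamma_n,D_n\to0$ and fields $h_n$. By Lemmas 1 and 2, after translation and along a subsequence, $-sh_{n,i}\to k$. Therefore

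$$I(sh_n+k_{\cdot-i})=I(h_n)+s\int p\,h_{n,i}\,dt+S\to0 .$$

Since $|\Gamma h_j|\le C\,I(h)^{1/2}$ for every field $h$, this is a contradiction. ∎

For small $\delta$, closeness determines $(i,s)$, because $k\geq0$ and no $k_j$ with $j\ne0$ is a translate of $k$. It determines $t_0$ up to an error less than $1$.

### C. Pulses and their marks

Fix a small $\delta_0>0$ and a type $(i,s)$. Consider the times $t_0$ for which

$$|\Gamma(s\xi_i+k(\cdot-t_0))|\le\delta_0\quad\text{on }[t_0-M,t_0+M].$$

These times form clusters of diameter less than $1$, separated by more than $M/2$. Call the leftmost point of each cluster a *pulse*.

The *threshold* of an interval $[t_1,t_2]$ is the constant $H$ for which the solution $X$ of (3.2) with $b=H$ and $X(t_1)=1$ has $X(t_2)=0$. It exists and is unique by monotonicity. The *mark* of a pulse at $t_0$ is $\theta=H/\kappa$, where $H$ is the threshold of $[t_0-M,t_0+M]$.

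The marked pulses form a stationary point process that depends only on $\xi_i$. Let $r(\theta)$ be the intensity of pulses with mark above $\theta$. It is the same for all types.

Write $\bar b$ and $\operatorname{osc}b$ for the average with weight $p(t-t_0)$ and the oscillation of $b$, both over $[t_0-M/2,t_0+M/2]$. Appendix B proves the following lemma.

**Lemma 4.** *For each small $\alpha>0$ there is $\delta>0$ with the following property for small $D$. Suppose that $|\Gamma(s\xi_i+k(\cdot-t_0))|\le\delta$ on an interval containing $[t_0-M/2,t_0+M/2]$, with threshold $H$ and associated solution $X$.*

*(i) We have $|H|\le\alpha$, and $|X-x(\cdot-t_0)|\le\alpha$ on the interval.*

*(ii) Let $Y$ solve (3.2) with $|b|\le\delta$ and $|Y(t_0-M/2)-1|\le\frac14$. If $|H-\bar b|>\alpha\operatorname{osc}b+D^2$, then $Y(t_0+M/2)$ is within $\alpha$ of $\operatorname{sign}(\bar b-H)$.*

Let $0\le\varphi\le1$, and let $H'$ be the threshold of the shifted noise $s\xi_i+a\varphi$ on a second such interval. Apply (ii) to the solution that defines $H'$. This solution has $b=H'+a\varphi$, and by (i) it is near $0$ at time $t_0+M/2$. For $\delta$ and $|a|$ small enough we obtain

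$$|H-H'-a\bar\varphi|\le\alpha|a|+D^2.\tag{3.3}$$

Given $\theta_0>0$, call a pulse *relevant* if its mark exceeds $-\theta_0$. At such a pulse the solution with $b=-\kappa\theta_0$ goes from $1$ to $0$, so Lemma 3 applies. In particular, a good window contains at most one relevant pulse, of any type, farther than $2M$ from its ends.

**Lemma 5.** *For each fixed $\theta$,*

$$r(\theta)=e^{-(S+o(1))/D},\qquad r(\theta)/r(0)\to e^{-P\theta/\varepsilon}.\tag{3.4}$$

*In the time unit $1/r(0)$, the relevant pulses of the types $(i,s)$, $i\in\Lambda$, converge to independent Poisson processes. Marks above $\theta$ occur at rate $e^{-P\theta/\varepsilon}$.*

*Proof.* For (3.4) take $\Lambda=\{i\}$ and $s=1$. Fix $\alpha$ small and $\ell$ large. Choose a smooth compactly supported $g$ with $0\le g\le1/\hat C_0(0)$, equal to its upper bound on a long interval. Then $\varphi=C_0*g$ satisfies $0\le\varphi\le1$, and we can arrange $\bar\varphi\ge1-\alpha$ for all $t_0\in[-2,\ell+2]$.

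*Exponential order.* By Lemma 2, a pulse with mark above $\theta$ cannot occur if the noise is within $D^{1/3}$ of a field of action at most $S-\gamma$. Borell's inequality gives the upper bound on $r(\theta)$.

For the lower bound, fix a small $\eta>0$ and consider the event $|\Gamma(\xi_i+k+\eta\varphi)|\le D^{1/3}$ on $[-2M,2M]$. By the Cameron–Martin formula and Jensen's inequality, its probability is at least $\frac12\exp[-I_0(k+\eta\varphi)/D]$. On this event the threshold of $\xi_i+\eta\varphi$ tends to zero, by Lemma 4(i). So (3.3) gives a pulse near $0$ with $H\ge\eta/2>\kappa\theta$. Now let $\eta\to0$.

*Ratio.* Let $\mathcal E$ be the event that $[0,\ell]$ contains a pulse with mark above $\theta$ and that $[-3M,3M]$ is $\gamma$-good. By (3.1) and the bound just proved, $\mathbb P(\mathcal E)=\ell\,r(\theta)(1-o(1))$. By Lemma 3, on $\mathcal E$ the noise is $\delta$-close to $(i,1,t_0)$ for some $t_0\in[-1,\ell+1]$, with $\delta$ as small as we wish.

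For $\theta'\ne\theta$, shift the noise by $a\varphi$ with $a=\kappa(\theta-\theta')$. By (3.3), the shifted noise has a pulse in $[-2,\ell+2]$ with mark above $\theta'-3\alpha|\theta-\theta'|$. The Cameron–Martin formula reads

$$\mathbb P(\mathcal E+a\varphi)=\Big\langle 1_{\mathcal E}\exp\Big(-\frac aD\int g\,\xi_i\,dt-\frac{a^2}{2D}\int g\varphi\,dt\Big)\Big\rangle .$$

On $\mathcal E$ we have

$$\int g\,\xi_i\,dt=\int(g-\dot g)Z_i\,dt=-\int p(t-t_0)\varphi(t)\,dt+O(\delta)=-P+O(\alpha).$$

Also $a/D=(\theta-\theta')/\varepsilon$ and $a^2/D\to0$. Therefore

$$(\ell+4)\,r(\theta'-3\alpha|\theta-\theta'|)\ge\ell\,r(\theta)\,e^{P(\theta-\theta')/\varepsilon-C\alpha}(1-o(1)).$$

Let $D\to0$, and then $\alpha\to0$ and $\ell\to\infty$, adjusting $\theta'$ so that the argument on the left stays fixed. This gives $\liminf r(\theta')/r(\theta)\ge e^{P(\theta-\theta')/\varepsilon}$ for every pair $\theta,\theta'$. Exchanging them proves (3.4).

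*Poisson limit.* Condition on $\mu$ up to time $0$. The law of $(Z_j(t))_{j\in\Lambda,\,t\ge u}$ then depends on the past only through its mean. This mean and its first two derivatives have root mean square at most $C\sqrt D\,e^{-ct}$. By the Cameron–Martin formula, the expected total variation distance between two such conditional laws is at most $Ce^{-cu}$.

Divide time into blocks of length $D^{-3}$ separated by gaps of length $W$. A pulse depends only on $Z$ within distance $M+1$. Over a time of order $1/r(0)$, the blocks can therefore be replaced by independent copies, at a total cost $Ce^{-cW}/r(0)\to0$. The expected number of relevant pulses in the gaps is $O(D)$. By (3.1), blocks containing two relevant pulses contribute $o(1)$ to the expected count. The law of rare events and (3.4) finish the proof. ∎

### D. The field follows the pulses

Let $\Lambda$ be the torus, or a box outside which $\psi$ is frozen at a constant $\pm R$. For a spin configuration $\sigma$ define

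$$\theta_i(\sigma)=\frac1{2P}\sum_{j\sim i}\int p\,(u_{\sigma_i\sigma_j}-x)\,dt=\frac1P\Big(B+\frac J2\,\sigma_i\sum_{j\sim i}\sigma_j\Big),\tag{3.5}$$

where $B=\int p\,(u_++u_--2x)\,dt$. In the first expression, a frozen neighbor contributes $\pm\sigma_iR$ in place of $u_{\sigma_i\sigma_j}$.

Define a spin process by this rule: *a pulse of type $(i,s)$ and mark $\theta$ flips $\sigma_i$ if $\sigma_i=s$ and $\theta>\theta_i(\sigma)$.* Take $\theta_0>1+\max|\theta_i(\sigma)|$, so that only relevant pulses matter. Put $t_\kappa=e^{B/\varepsilon}/r(0)$.

By Lemma 5 and (3.5), in the time unit $t_\kappa$ this process converges to a Markov chain. At sites with no frozen neighbor, its rates are those of Theorem 1(a). It remains to show that $\psi$ follows the spin process.

Choose $\alpha$ small, then $\delta$ by Lemma 4, then $\gamma\le\delta$ by Lemma 3. Fix a time horizon of order $t_\kappa$. With probability at least $1-C\alpha-o(1)$, the following three statements hold.

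1. All windows of length $10W$ in the horizon are $\gamma$-good. This follows from (3.1), (3.4) and a covering by windows of length $20W$.
2. No relevant mark is within $C'\alpha$ of a value $\theta_i(\sigma)$, for a large fixed $C'$.
3. $|Z_j|\le D^{1/3}$ on $\Lambda$ within distance $5W$ of the initial time and of the finitely many observation times.

In good windows $Z$ is bounded, and so is $\psi$, by the cubic drift. The coupling term in (1.1) is therefore $O(\kappa)$.

Call a time $t$ *calm*, with configuration $\sigma$, if for all $j\in\Lambda$ we have $|\psi_j(t)-\sigma_j|\le\gamma$ and $|Z_j|\le\gamma$ on $[t-M,t+M]$.

Any interval of length $W/4$ on which all $|\psi_j|>\gamma$ contains a calm time. To see this, note that each $\Gamma h_j$ is bounded in $H^1$. It therefore exceeds a given small level on only boundedly many unit intervals. So the interval contains a quiet stretch of length $10M$, where (S2) applies.

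Suppose now that $t$ is calm and that its configuration agrees with the spin process. We find a later time with the same property.

*Case 1: on $[t-W,t+4W]$ the noise is $\delta$-close to some $(i,s,t_0)$ with $t_0\in[t,t+W]$.* Calmness forces $t_0>t+M$. By (S1), for $j\ne i$ the function $s\psi_j$ follows a solution of (2.2) and returns to its well. Site $i$ also returns if $\sigma_i=-s$, since it is pushed away from the barrier.

If $\sigma_i=s$, then $Y=s\psi_i$ solves (3.2) with $b=\frac\kappa2\sum_{j\sim i}(s\psi_j-Y)$. By (S1), $Y$ follows $x(\cdot-t_0)$ up to any fixed time after $t_0$, and $p$ decays exponentially. Hence, for $\delta$ small enough,

$$\bar b=\kappa\,[\theta_i(\sigma)+O(\alpha)],\qquad \operatorname{osc}b=O(\kappa).$$

By Lemma 4(ii) and statement 2, the site changes well exactly when the mark exceeds $\theta_i(\sigma)$. There is no other relevant pulse in $[t,t+3W]$. By (S2), there is a calm time in $[t+2W,t+3W]$ with the correct configuration.

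*Case 2: otherwise.* By Lemma 3, no site comes within $\gamma$ of zero during $[t,t+W]$, and there is no relevant pulse in $[t,t+W/2]$. So $[t+W/4,t+W/2]$ contains a calm time with unchanged configuration.

The induction starts by statement 3 and (S2), both for initial values $\pm1$ and for the constant initial values $\pm R$ with $R\geq1$. Each observation time has a calm time at most $3W$ before it. By statement 3 and (S2), the field is then within $O(\gamma)$ of the spin process at that observation time. Letting $D\to0$ and then $\alpha\to0$ proves convergence on $\Lambda$. In particular, Theorem 1(a) holds on the torus.

### E. Steady states and the infinite lattice

Suppose $|Z_j(t)|\le m_j:=m_*(1+|j|)$ on a time interval starting at $0$, with $m_*\ge2$. We have $f(a+b)\le f(a)-b^3/2$ for $a\ge1$ and $b\ge0$. It follows that, for $\kappa\le\frac12$, the function $3m_j+t^{-1/2}$ is a supersolution of the equation for $\psi_j-Z_j$. Thus every solution obeys

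$$|\psi_j(t)|\le4m_j+t^{-1/2}.\tag{3.6}$$

The last term can be omitted for initial values $\pm1$. By the Gaussian tail bound, a large fixed $m_*$ works over a horizon of order $t_\kappa$ with probability tending to one. Applied on unit intervals, (3.6) also bounds all moments of $\psi_j$.

On $\mathbb Z^2$, fix a box. By (3.6) and the comparison principle, with high probability $\psi$ lies between the box solutions with frozen values $-R$ and $R$, for some $R$ depending on the box. Section III D gives the limits of both.

Couple these limits to the infinite Ising dynamics through the same Poisson marks. They can differ from it at a fixed site and time only through a chain of updates coming from the boundary. Interior rates are bounded independently of the box, so the probability of such a chain vanishes as the box grows. This proves (a) on $\mathbb Z^2$.

For a stationary solution, (3.6) gives in addition $|\psi_j(1)|\le R$ on the box or torus. The solution is thus bounded by those started at time $1$ from $\pm R$. Consequently, for each $t>0$, every limit point of steady states lies stochastically between the laws at time $t$ of the Ising dynamics started from all minus and from all plus.

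As $t\to\infty$, these two laws converge to (2.4) on the torus, and to the minus and plus states on $\mathbb Z^2$ [13]. This proves (b) and (c). The moment bound justifies taking means in (2.5). ∎

## IV. COMMENTS AND CONCLUSIONS

At large mesh size, the steady state and the critical surface of the model are now determined for every $\tau$ and $\lambda$, with no expansion in either. The ordering effect of noise correlations observed in Ref. [1] becomes the two-sided bound (2.7), and strict monotonicity in $\tau$ when $\lambda=0$. In this regime the critical intensity at $\lambda=0$ has no term linear in $\tau$.

Reversibility appears only in the limit. It holds because the optimal path is unique, so that each neighbor adds its own term to the logarithm of the flip rate.

At finite mesh size, the zero-flux ansatz of Ref. [1] already fails at order $\lambda^2$. It requires $\partial F_2/\partial\psi_i=(\nabla^2\mathbf f)_i$, where $\mathbf f$ is the full drift. For neighbors $i,j$, the two mixed derivatives of $F_2$ would then differ by a nonzero multiple of $\psi_i^2-\psi_j^2$.

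Our results are asymptotic in $\Delta x$, with no rate of convergence, and they do not give the critical values at $\Delta x=1$. Theorem 1(c) takes the infinite volume and the steady state first, and it bounds the limiting magnetization of every steady state by (2.5). The ordered phase is obtained with $\Delta x\to\infty$ taken before $t\to\infty$, or before $L\to\infty$. We do not prove permanent order in infinite volume at a fixed finite mesh size.

## APPENDIX A: THE OPTIMAL ESCAPE PATH

**Proof of Lemma 2.** Restrict $y_n$ to an interval on which $0\le y_n\le1$ and whose end values tend to $1$ and $0$. Put the origin at the last time at which $y_n=\frac12$.

Along a subsequence, $k_n$ converges weakly to some $k$. Then $\Gamma k_n\to\Gamma k$ locally uniformly. So $y_n$ converges locally uniformly to a solution $y$ driven by $k$, on an interval $(t_1,t_2)$. At an infinite end $y$ tends to $0$ or $1$, because $\Gamma k$ tends to zero. Since $y\le\frac12$ for $t>0$, we have $y(t_2)=0$.

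If $y(t_1)=1$, then $k$ is escaping and $I_0(k)\ge S$. The norms therefore converge, and the convergence is strong.

Otherwise $t_1=-\infty$ and $y(-\infty)=0$. Then $y_n(s_n)\to0$ for some $s_n\to-\infty$, and we repeat the argument on the part of the interval before $s_n$. Each repetition discards a descent from $\frac12$ to $\frac14$. Since $f\geq c>0$ on $[\frac14,\frac12]$, such a descent uses a fixed positive amount of $\int k_n^2\,dt$. As $\int k_n^2\,dt\le4I_0(k_n)$, the procedure stops after finitely many steps. ∎

**Proof of Lemma 1.** Lemma 2, applied to a minimizing sequence, gives existence.

*The case $\tau=0$.* Here $\hat C_0=2Q$ with $Q=(A^{-2})_{00}$, and

$$I_0(k)\ge\frac1{4Q}\int_{t_1}^{t_2}(f+\dot x)^2dt+\frac1{8Q}.$$

So the minimizer is given by $\dot x=-f(x)$, $k=2f(x)$ and $p=f(x)/Q$. From now on let $\tau>0$.

*The equations.* Take a minimizer, and put the origin in $(t_1,t_2)$. For nearby forces, consider the values at time $0$ of the solution with $x(t_1)=1$ and of the solution with $x(t_2)=0$. Both are $C^1$ functions of the force. At infinite ends this holds because $1$ and $0$ are hyperbolic.

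A force is escaping if the two values agree. The derivative of their difference is

$$\delta k\mapsto-\int_{t_1}^{t_2}\exp\Big(-\int_0^tf'(x)\Big)\,\delta k\,dt.$$

Lagrange's rule gives $k=C_0*(p\,1_{(t_1,t_2)})$ with $\dot p=-f'(x)p$. The force must be positive somewhere, so $p>0$, and hence $k>0$ everywhere.

If $t_1$ or $t_2$ were finite, starting earlier or running longer would take a solution from $1$ to a negative value in finite time. A slightly smaller multiple of $k$ would then still escape, which contradicts minimality. Hence both ends are infinite and $0<x<1$. It follows that $-\frac12<\dot p/p<1$ and that $p$ decays exponentially at both ends.

Next, $(p\dot x)^{\displaystyle\cdot}=-p\dot k$. Since $\dot C_0$ is odd, integration gives

$$-p(t)\dot x(t)=\iint_{u<t<u'}p(u)\,p(u')\,|\dot C_0(u'-u)|\,du\,du'>0.$$

So $x$ decreases, and $p$ is log-concave.

*A dual problem.* For $v\ge-\frac12$ let

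$$f^*(v)=\max_{x\ge0}\,[f(x)+vx]=\Big(\frac{1+2v}3\Big)^{3/2}.$$

For a positive integrable $q$ with $-\frac12\le\dot q/q\le1$, put $\Phi(q)=\int q\,f^*(\dot q/q)\,dt$ and $E(q)=\int q\,(C_0*q)\,dt$.

Suppose that the solution coming from $1$ under the force $aC_0*q$, with $a>0$, stays positive. Then

$$aE=\int q\,(f(x)-\dot x)\,dt=\int\big(q f(x)+\dot q\,x\big)\,dt\le\Phi .$$

So this force escapes whenever $a>\Phi/E$. Its action is $a^2E/2$, and therefore

$$S\le\frac{\Phi(q)^2}{2E(q)}.\tag{A1}$$

For the function $p$ of a minimizer, the same computation gives

$$\Phi(p)=\int p\,x^3dt=E(p)=2S,\tag{A2}$$

so that equality holds in (A1).

*Uniqueness.* We find a parametrization in which $\Phi$ is convex and $E$ is concave. Interpolations of this kind were used for aggregation equations by Delgadino, Yan and Yao [16]. Ours uses the profile of a log-concave density, as in Bobkov [17].

Normalize $\int q\,dt=1$, put $z=\int_{-\infty}^tq$, and define $w(z)=q(t)$. Then $w'=\dot q/q$. Log-concave densities, up to translation, correspond to concave profiles $w$ on $[0,1]$ that vanish at both ends. In these terms $\Phi=\int_0^1f^*(w')\,dz$, which is strictly convex in $w$. The functional $E$ is a positive mixture of

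$$E_r(w)=\iint_{z<z'}\exp\Big(-r\int_z^{z'}\frac{d\zeta}{w}\Big)\,dz\,dz'.$$

Let $F(z')$ be the integral of this exponential over $z$, and let $G(z)$ be its integral over $z'$. Then $E_r=\int_0^1F$, and

$$w(1-F')=rF,\quad F(0)=0,\qquad w(1+G')=rG,\quad G(1)=0.$$

In terms of the density,

$$\frac Fw=\int_0^\infty e^{-ru}\frac{q(t-u)}{q(t)}\,du,\qquad \frac Gw=\int_0^\infty e^{-ru}\frac{q(t+u)}{q(t)}\,du.$$

By log-concavity, $F/w$ increases and $G/w$ decreases. Also $F/w\ge1/(1+r)$.

Let $w_1,w_2$ be the profiles of two minimizers, and let $w$ be their mean. Put $\eta=w_1-w$ and $d=F_1-F$. Subtracting the equations for $F_1$ and $F$ gives

$$rd+wd'=\eta(1-F_1')=\eta(1-F')-\eta d'.$$

In particular $\eta=(rd+wd')\,w_1/(rF_1)$. The equation for $G$ gives $\int d=\int(G/w)(rd+wd')$. Combining these identities,

$$E_r(w_1)-E_r(w)=\int_0^1\frac Gw(1-F')\,\eta\,dz-\int_0^1\Omega\Big(dd'+\frac wr\,d'^2\Big)dz,\qquad \Omega=\frac Gw\,\frac{w_1}{F_1}.$$

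The integrals converge because $|\eta|\le w$, $G\le1$, and $F'$ and $F_1'$ are integrable.

The weight $\Omega$ is positive and decreasing. Near $z=0$ we have $\Omega\le C/z$ and $|d|\le z$. Integration by parts thus gives $\int\Omega\,dd'\ge0$, so the last integral is nonnegative. The first integral changes sign when $w_1$ is replaced by $w_2$. Adding the two inequalities yields $E_r(w_1)+E_r(w_2)\le2E_r(w)$, and the same holds for $E$.

If $w_1\ne w_2$, then

$$\Phi(w)<\tfrac12[\Phi(w_1)+\Phi(w_2)]=\tfrac12\Big[\sqrt{2SE(w_1)}+\sqrt{2SE(w_2)}\Big]\le\sqrt{2SE(w)},$$

which contradicts (A1). So $\dot p/p$ is unique up to translation. It determines $x$, and $x$ determines $k$. ∎

## APPENDIX B: PROOF OF THE THRESHOLD LEMMA

Take $t_0=0$.

*(i)* For a small constant $a\ne0$, consider the solution of $\dot y=f(y)-k+a$ that comes from the stable equilibrium near $1$. It lies above $x$ if $a>0$, and below $x$ if $a<0$. The unstable equilibrium, near $-2a$, lies on the other side of $0$. So $y$ ends at the stable equilibrium near $\operatorname{sign}a$.

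By (S1) this outcome persists for small $\delta$. Hence $|H|<|a|$, and $H\to0$ as $\delta\to0$.

Fix a small $\eta$, and then a large $T$ such that $x$ and $\Gamma k$ are much smaller than $\eta$ after time $T$. By (S1), $X$ is close to $x$ up to time $T$. After $T$ we have $|X|\le\eta/2$, since otherwise (S2) would prevent $X$ from ending at $0$. This proves (i).

*(ii)* By (S1), $Y$ is also close to $x$ on $[-M/4,T]$. Let $t^*$ be the first time after $T$ at which $|Y|=\eta$, or $M/2$ if there is none before then. The difference $d=Y-X$ satisfies

$$\dot d=c(t)\,d+b-H,\qquad c=\tfrac12(1-X^2-XY-Y^2).$$

Let $\Pi(t)=\exp(-\int_0^tc)$. We have $c\le-\frac14$ at early times and $c\ge\frac14$ on $[T,t^*]$, while $c$ is close to $f'(x)$ in between. Hence $\Pi\le Ce^{-|t|/4}$ on $[-M/2,t^*]$.

For $\eta,1/T,\delta$ small, the function $\Pi\,1_{[-M/2,t]}$ is therefore as close as we wish to $p/p(0)$ in $L^1$, uniformly in $t\in[T,t^*]$. For these $t$, integration gives

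$$\Pi(t)\,d(t)=\Big(\int_{-M/2}^t\Pi\Big)\big(\bar b-H+e\big)+O(e^{-M/8}),\qquad |e|\le\alpha\operatorname{osc}b .$$

Under the hypothesis of (ii), $d(t)$ has the sign of $\bar b-H$, and $|d(t)|\ge c'D^2e^{t/4}$ for some $c'>0$. Since $|d|\le2\eta$ on $[T,t^*]$, we get $t^*=O(\ln(1/D))$. Since $|X|\le\eta/2$, we get $Y(t^*)=\eta\operatorname{sign}(\bar b-H)$. Now (S2) carries $Y$ to the corresponding well. ∎

## APPENDIX C: PROPERTIES OF THE COUPLING

**Bounds.** We have $0<u_+\le1$ and $u_-\le-1$. For $0\le a\le1$ one has $f(1-a)\le a$, and for $a\ge0$ one has $f(1+a)\le-a$. Therefore $1-u_+\ge\Gamma k_j\ge-1-u_-$. It follows that $1<u_+-u_-\le2$, and so $P/2<J\le P$.

From $\int\dot p\,dt=0$ we get $\int px^2dt=P/3$. Then (A2), Jensen's inequality and $x\le1$ give $P/(3\sqrt3)\le2S\le P/3$. Thus

$$3S<J\le6\sqrt3\,S.\tag{C1}$$

Now $V=\frac1{2\pi}\int\hat C_0(\omega)(1+\omega^2)^{-1}d\omega$, so the Cauchy–Schwarz inequality gives $|\Gamma k|^2\le2VI_0(k)$. By (S2), an escaping force has $\sup|\Gamma k|$ bounded below by an absolute constant. Hence $S\ge c/V$.

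Conversely, use (A1) with one fixed $q$, an inequality that holds for $\tau=0$ by the same proof. Since $\hat q(0)\ne0$ and $\hat C_0$ decreases in $|\omega|$, we have $E(q)\ge cV$. Hence $S\le C/V$, which proves (2.7).

**Continuity.** Let the parameters converge, or let $L\to\infty$. By (A1) with $q=p$, we have $\limsup S_n\le S$. Moreover $\hat C_0^{(n)}\le(1+o(1))\hat C_0$ uniformly in $\omega$. The minimizers therefore satisfy $\limsup I_0(k_n)\le S$ for the limiting action.

Lemmas 1 and 2 give $k_n\to k$ and $S_n\to S$. By (S1) and the monotonicity of $x_n$, we get $x_n\to x$ uniformly. The equation for $p_n$, normalized by (A2), then gives $p_n\to p$ in $L^1$ and uniformly. Finally $u_\pm$ converge uniformly by (S1), so $J_n\to J$.

**The case $\tau=0$.** Insert $p=f(x)/Q$ and $k_j=2\rho f(x)$ in (2.2) and (2.3), and use $x$ as the independent variable. This gives the stated formula. As $\lambda\to0$, we have $Q=1-8\lambda^2+O(\lambda^4)$ and $\rho=O(\lambda^2)$. The difference $u_+-u_-$ is even in $\rho$, so it equals $2+O(\lambda^4)$.

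**The case $\lambda=0$.** Here $u_\pm=\pm1$, $k-\tau^2\ddot k=2p$ and $J=P=\frac12\int k\,dt$. Put $y=-\dot x$, so that $k=y+f(x)$. Integrating $(py)^{\displaystyle\cdot}=p\dot k$ gives

$$4py=k^2-\tau^2\dot k^2.\tag{C2}$$

The force $k$ is a convolution of log-concave functions. So $g=\dot k/k$ decreases, and it takes values in $[-\frac12,1]$. Eliminating $p$ from (C2),

$$\frac fy=1+\frac{2\tau^2|\dot g|}{1-\tau^2g^2},\qquad J=\frac12\int_0^1\Big(1+\frac fy\Big)dx=1+\tau^2\int\frac{y\,|\dot g|}{1-\tau^2g^2}\,dt.\tag{C3}$$

In particular $y\le f$, and $y\not\equiv f$ for $\tau>0$.

As $\tau\to0$, the continuity argument gives $y\to f(x)$ uniformly and $g\to-f'(x)$ pointwise. The last integral in (C3) therefore tends to $\int_0^13xf(x)\,dx=\frac15$.

For large $\tau$, note that $|\dot k|\le k/\tau$ and $\max k\ge\max_{[0,1]}f=1/(3\sqrt3)$. These give $J\ge\tau/(3\sqrt3)$. For the reverse bound, take in (A1) a density spread over a time much longer than $1$ and much shorter than $\tau$. Then $\Phi\to1/(3\sqrt3)$ and $\tau E\to1$. So $S\le(1+o(1))\tau/54$, and (C1) gives the matching upper bound.

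For monotonicity we use a lattice comparison in the manner of Topkis [18]. Regard $y$ as a function of $x$, as in Ref. [6]. The action is $\frac14(\mathcal A[y]+\tau^2\mathcal B[y])$, where

$$\mathcal A[y]=\int_0^1\frac{(y+f)^2}{y}\,dx,\qquad \mathcal B[y]=\int_0^1y\,(y'+f')^2dx.$$

Let $y_1,y_2$ be the minimizers for $\tau_1<\tau_2$. Their pointwise maximum and minimum also define escaping forces. Put

$$a=\mathcal A[\max(y_1,y_2)]-\mathcal A[y_1]=\mathcal A[y_2]-\mathcal A[\min(y_1,y_2)],$$

and define $b$ in the same way from $\mathcal B$. Minimality gives $a+\tau_1^2b\ge0\ge a+\tau_2^2b$, and hence $a\ge0$. But $(y+f)^2/y$ is strictly decreasing for $0<y\le f$. So $a\ge0$ forces $y_2\le y_1$, and $J$ is nondecreasing by (C3).

Finally, in the variable $x$, Eq. (C2) becomes

$$\tfrac43\,(y^{3/2})''=y^{-1/2}\Big[f'^2+6xy-\tau^{-2}\Big(\frac{f^2}{y^2}-1\Big)\Big].$$

Fix $\tau_1>0$. Subtract the equations for $\tau_1$ and for a nearby $\tau_2$. Integrate against a smooth bump $\chi\ge0$ supported where $y_1<f$, and move the two derivatives onto $\chi$. The result is

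$$|\tau_2-\tau_1|\le C\int_{\operatorname{supp}\chi}|y_1-y_2|\,dx\le C'\,|J(\tau_2)-J(\tau_1)|.$$

The last step uses (C3) and the ordering of $y_1$ and $y_2$. So $J$ is strictly increasing. Its derivative, which is finite almost everywhere by monotonicity, is positive wherever it exists for $\tau>0$. ∎
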